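\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Link, monodromy and multiplicity]
{The link and the monodromy do not determine the multiplicity of a surface singularity in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r$ we construct $r$ isolated surface singularities in $\C^3$ with pairwise distinct multiplicities, the same oriented link and conjugate rational monodromies. They also share the geometric genus and the topological zeta function. A second construction gives isolated surface singularities in $\C^3$ with different multiplicities and the same spectral pairs, hence the same real Seifert form. These results concern the last open dimension of Zariski's multiplicity question, but they do not settle that question.
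\end{abstract}

\maketitle

\section{Introduction}

In 1971, O. Zariski \cite{Zariski} raised the following problem, in which $m(f)$ is the order of $f$ at the origin.

\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A.} Suppose that the zero sets of two reduced holomorphic germs $f,g\colon(\C^n,0)\to(\C,0)$ correspond under a homeomorphism of $(\C^n,0)$. Must $m(f)$ and $m(g)$ agree?
\end{enumerate}

The answer is yes for $n=2$. Y.-N. Gau and J. Lipman \cite{GL} showed that it is yes for all $n$ when the homeomorphism and its inverse are differentiable at the origin, and J. E. Sampaio \cite{S20} weakened this hypothesis and found the real analogue. J. Fern\'andez de Bobadilla and T. Pe{\l}ka \cite{BP} proved that $\mu$-constant families are equimultiple. In 2026, OpenAI announced counterexamples in high dimension \cite{OA1} and in $\C^4$ \cite{OA2}. This leaves the case of surfaces in $\C^3$; see \cite{S26} for the present state of the problem and of its bi-Lipschitz version.

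The embedded topological type of an isolated surface singularity has two classical invariants: the link, regarded as an abstract $3$-manifold, and the monodromy (see \cite{Le}). It has long been known that the link alone is not enough.

\begin{example}\label{ex:classical}
The links of $x^2+y^7+z^{14}$ and $x^3+y^4+z^{12}$ are both the circle bundle of Euler number $-1$ over a surface of genus $3$. The multiplicities are $2$ and $3$. The monodromy separates these germs, since their Milnor numbers are $78$ and $66$.
\end{example}

Nevertheless, many partial answers to Question A in $\C^3$ come from these two invariants. A'Campo's formula \cite{AC} reads the multiplicity from the monodromy when the complement of the projectivized tangent cone has non-zero Euler characteristic. S. S.-T. Yau \cite{Yau} and Y. Xu and Yau \cite{XY} recovered the multiplicity of a quasi-homogeneous surface singularity from the link and the characteristic polynomial of the monodromy. R. Mendris and A. N\'emethi \cite{MN} used the link to treat suspensions of irreducible plane curves. G. Braun and N\'emethi \cite{BN} proved that the link determines the multiplicity among Newton non-degenerate singularities whose link is a rational homology sphere. Yau conjectured that the link and the characteristic polynomial always determine the embedded topological type. E. Artal Bartolo \cite{Artal} disproved this, but the germs in his examples have equal multiplicities and different Jordan forms. One is thus led to the following strong form of Question A.

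\begin{enumerate}[leftmargin=*]
\item[]{\bf Question B.} Suppose that two isolated surface singularities in $\C^3$ have the same oriented link and conjugate rational monodromies. Must their multiplicities agree?
\end{enumerate}

Our main result answers Question B in the negative. One link and one monodromy can occur with arbitrarily many multiplicities, even among Newton non-degenerate singularities whose resolution graph is a chain (see Theorem \ref{thm:exchange} and Corollary \ref{cor:many}). An explicit pair, of multiplicities $14$ and $13$, is
\begin{equation}\label{eq:pair}
\begin{aligned}
f&=x^{24}+y^{36}+z^{18}+x^{11}y^{3}+x^{4}z^{12},\\
g&=x^{24}+y^{36}+z^{18}+x^{8}y^{12}+x^{10}z^{3}.
\end{aligned}
\end{equation}
We also prove that the spectral pairs, and hence the real Seifert form, do not determine the multiplicity of a surface in $\C^3$ (see Theorem \ref{thm:seifert}). The idea of rearranging the pieces of a singularity without changing its additive invariants goes back to the plane curve examples of Schrauwen, Steenbrink and Stevens \cite{SSS} and of Du Bois and Michel \cite{DBM}. The substitution of a product $xz$ for a variable of a plane curve, used in Theorem \ref{thm:seifert}, has a counterpart in the four-variable construction of \cite{OA2}.

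We do not answer Question A for $n=3$. The germs \eqref{eq:pair} are separated by an equivariant signature (Example \ref{ex:signature}), and the simplest pair in Theorem \ref{thm:seifert} is separated by the link (Example \ref{ex:links}). What follows from our results is that a positive answer cannot be deduced from the link and the rational monodromy, nor from the real Seifert form alone.

Section \ref{sec:prelim} collects the known formulas that we use. Section \ref{sec:main} answers Question B, and Section \ref{sec:seifert} deals with spectral pairs.

\section{Preliminaries}\label{sec:prelim}

Let $f\colon(\C^3,0)\to(\C,0)$ have an isolated critical point, and let $F_f$ be its Milnor fibre. By the \emph{monodromy} of $f$ we mean the monodromy operator on $H^2(F_f;\Q)$, and $\Delta_f(t)$ is its characteristic polynomial. The oriented link is the boundary of the plumbing given by any good resolution graph.

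Let $h^{p,q}_\lambda$ be the Hodge numbers of the generalized $\lambda$-eigenspace of the monodromy for Steenbrink's mixed Hodge structure \cite{St}. Knowing these numbers is equivalent to knowing the \emph{spectral pairs} of $f$. They determine the real Seifert form up to isomorphism \cite{Nem}. We normalize the spectrum so that it lies in $(0,3)$; it is then symmetric about $3/2$.

\subsection{Newton diagrams}

We denote by $e_1,e_2,e_3$ the standard basis of $\Z^3$, and by $m=(m_1,m_2,m_3)$ the exponent of $x^{m_1}y^{m_2}z^{m_3}$.

\begin{definition}
The {\bf Newton polyhedron} of a polynomial $f$ is the convex hull of $\operatorname{supp}(f)+\R^3_{\ge0}$, and $\Gamma(f)$ is the set of its non-empty compact faces. For $\gamma\in\Gamma(f)$, let $f_\gamma$ be the sum of the terms of $f$ with exponent in $\gamma$. We call $f$ {\bf convenient} if its support meets the three coordinate axes, and {\bf non-degenerate} if no $f_\gamma$ has a critical point in $(\C^*)^3$.
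\end{definition}

In the rest of this section, $f$ is convenient and non-degenerate, and $f(0)=0$. Its singularity at the origin is then isolated \cite{Ko}. The \emph{normal} of a $2$-dimensional face is its primitive inward normal vector. The non-compact faces of dimension $2$ have normals $e_1,e_2,e_3$. The \emph{normal cone} of $\gamma$ is spanned by the normals of the $2$-dimensional faces containing $\gamma$. The \emph{determinant} of a simplicial cone is the index of the group generated by its primitive generators in the lattice of its linear span.

\begin{definition}
For $\gamma\in\Gamma(f)$ we define three integers.
\begin{itemize}
\item $\vol(\gamma)$ is $(\dim\gamma)!$ times the volume of $\gamma$ with respect to the lattice of its affine span. It equals $1$ for a vertex.
\item $d(\gamma)$ is the least positive value taken on $\gamma$ by an integral linear form that is constant on $\gamma$.
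\item $s(\gamma)$ is the dimension of the smallest coordinate subspace containing $\gamma$.
\end{itemize}
We call $\gamma$ {\bf interior} if $s(\gamma)=3$.
\end{definition}

\subsection{Invariants read from the diagram}

\begin{theorem}[Oka \cite{Oka}; see also \cite{BN}]\label{thm:oka}
The following procedure gives a good resolution graph of $\{f=0\}$.
\begin{enumerate}[label=(\roman*)]
\item Each $2$-dimensional face in $\Gamma(f)$ gives a vertex, labelled by its normal. Its genus is the number of lattice points in the relative interior of the face.
\item Let $\gamma\in\Gamma(f)$ be an edge, and let $v,u_1,\dots,u_l,v'$ be the successive primitive vectors of the minimal regular subdivision of its normal cone. Join $v$ to $v'$ by $\vol(\gamma)$ chains of genus zero vertices labelled $u_1,\dots,u_l$. If $v'=e_i$, each chain ends instead in an arrow labelled $e_i$.
\item A vertex labelled $u$ has self-intersection $-b$, where $bu$ is the sum of the labels at the other ends of the edges and arrows leaving it. The arrows are then deleted.
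\end{enumerate}
\end{theorem}

\begin{theorem}[Varchenko \cite{Va}]\label{thm:varchenko}
We have
$$
(t-1)\Delta_f(t)=\prod_{\gamma}\big(t^{d(\gamma)}-1\big)^{(-1)^{\dim\gamma}\vol(\gamma)},
$$
where $\gamma$ runs over the faces in $\Gamma(f)$ with $\dim\gamma=s(\gamma)-1$.
\end{theorem}

\begin{theorem}[Matsui--Takeuchi \cite{MT}]\label{thm:jordan}
Let $\lambda=e^{2\pi i\alpha}$ with $0<\alpha<1$. The Jordan blocks of the monodromy for $\lambda$ have size at most $3$. The number of blocks of size $3$ is the number of interior vertices $\gamma$ with $\lambda^{d(\gamma)}=1$. The number of blocks of size $2$ is the sum of $n_\gamma(\alpha)+n_\gamma(1-\alpha)$ over the interior edges $\gamma$, where $n_\gamma(\alpha)$ counts the lattice points in the relative interior of $\alpha\gamma$.

The blocks for the eigenvalue $1$ have size at most $2$. The number of those of size $2$ is the number of points of $\Z^3_{>0}$ lying on the edges in $\Gamma(f)$.
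\end{theorem}

\begin{theorem}[{Matsui--Takeuchi \cite[Section 4]{MT}}]\label{thm:motivic}
In the Grothendieck ring of Hodge structures with an automorphism of finite order,
$$
1+[H^2(F_f)]=\sum_{\gamma\in\Gamma(f)}(1-\LL)^{s(\gamma)-\dim\gamma-1}\big([A_\gamma]+(1-\LL)[B_\gamma]\big).
$$
Here $A_\gamma=\{f_\gamma=1\}$ lies in the torus with character lattice $\Z^3\cap\R\gamma$ and carries its natural action of the $d(\gamma)$-th roots of unity. The variety $B_\gamma$ is the quotient of $\{f_\gamma=0\}$ in this torus by the weighted $\C^*$-action, and it carries the trivial action. A variety stands for the alternating sum of its compactly supported cohomology groups, and $\LL=[\C]$.
\end{theorem}

\begin{theorem}[Denef--Loeser \cite{DL}]\label{thm:DL}
Suppose that all normal cones are simplicial. For a normal $v$, let $N(v)$ be the minimum of $v$ on the Newton polyhedron and let $|v|$ be the sum of its coordinates. Let $J_\gamma$ be the determinant of the normal cone of $\gamma$ divided by $\prod_v(N(v)\sigma+|v|)$, where $v$ runs over the generators of this cone. Then the local topological zeta function is
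$$
Z_f(\sigma)=\sum_{\dim\gamma=0}J_\gamma+\frac{\sigma}{\sigma+1}\sum_{\dim\gamma\ge1}(-1)^{\dim\gamma}\vol(\gamma)J_\gamma,
$$
both sums being taken over $\Gamma(f)$.
\end{theorem}

\begin{remark}\label{rem:spectrum}
Let $\nu(m)$ be the minimum of $v\cdot m/N(v)$ over the normals $v$ of the compact $2$-dimensional faces. The multiplicity of $\alpha\in(0,1)$ in the spectrum is the number of points $m\in\Z^3_{>0}$ with $\nu(m)=\alpha$ (see \cite{Saito}).
\end{remark}

\section{Singularities with the same link and the same monodromy}\label{sec:main}

The Newton diagrams in this section are obtained from a triangle by cutting off its corner on the $x$-axis several times. Each cut has two sizes, one in the $y$-direction and one in the $z$-direction. We shall see that the link and the monodromy do not detect which size belongs to which direction, while the multiplicity does.

\begin{definition}\label{def:datum}
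A {\bf datum} $D$ consists of a prime $w$ and positive integers $a_0,b_0,c$ and $p_i,q_i,j_i$ ($1\le i\le r$), where $r\geq 1$ and $\gcd(a_0,b_0)=\gcd(p_i,q_i)=1$. We put
$$
p_0=cb_0,\qquad q_0=ca_0,\qquad k_0=ca_0b_0,\qquad p_{r+1}=q_{r+1}=0,
$$
and, for $1\le i\le r$,
$$
a_i=a_{i-1}+j_iq_i,\qquad b_i=b_{i-1}+j_ip_i,\qquad k_i=k_{i-1}+j_ip_iq_i.
$$
For $0\le i\le r$, let $\alpha_i=k_i-a_ip_i$ and $\beta_i=k_i-b_iq_i$. The datum is {\bf admissible} if
\begin{itemize}
\item[a)] $p_0>p_1>\dots>p_r$ and $q_0>q_1>\dots>q_r$;
\item[b)] $w$ divides none of $a_i,b_i$ for $0\le i\le r$, and none of $\alpha_i,\beta_i,\alpha_i-\beta_i$ for $1\le i\le r$.
\end{itemize}
In this case, we set
$$
f_D=x^{k_r}+\sum_{i=0}^r\big(x^{\alpha_i}y^{wp_i}+x^{\beta_i}z^{wq_i}\big).
$$
\end{definition}

The recursions give
\begin{equation}\label{eq:alpha}
\alpha_i=k_{i-1}-a_{i-1}p_i,\qquad \beta_i=k_{i-1}-b_{i-1}q_i\qquad(1\le i\le r).
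\end{equation}
Hence a) implies $0=\alpha_0<\dots<\alpha_r$ and $0=\beta_0<\dots<\beta_r$, so $f_D$ is a polynomial.

\begin{theorem}\label{thm:exchange}
Let $D$ and $D'$ be admissible data such that $D'$ arises from $D$ by exchanging $p_i$ with $q_i$ for some indices $i\in\{1,\dots,r\}$. Then $f_D$ and $f_{D'}$ are convenient and non-degenerate, and they have
\begin{enumerate}[label=(\roman*)]
\item the same resolution graph, and so the same oriented link;
\item monodromies that are conjugate over $\Q$;
\item the same geometric genus and the same topological zeta function.
\end{enumerate}
\end{theorem}

\begin{proof}
Let us call a quantity \emph{symmetric} if it depends only on $w,a_0,b_0,c$, the integers $j_i$ and the unordered pairs $\{p_i,q_i\}$, $1\le i\le r$. For instance, $k_i$, $a_i+b_i$ and
$$
\theta_i=wp_iq_i-p_i-q_i
$$
are symmetric. We compute the invariants of $f_D$ and check that they are symmetric.

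For $0\le i\le r$, put
$$
Y_i=(\alpha_i,wp_i,0),\qquad Z_i=(\beta_i,0,wq_i),\qquad v_i=(w,a_i,b_i),
$$
and let $Y_{r+1}=Z_{r+1}=(k_r,0,0)$. Let $P_i$ be the convex hull of $Y_i,Z_i,Y_{i+1},Z_{i+1}$.

\begin{claim}\label{cl:diagram}
The $2$-dimensional faces in $\Gamma(f_D)$ are $P_0,\dots,P_r$. The face $P_i$ has normal $v_i$, and
$$
d(P_i)=wk_i,\qquad \vol(P_i)=w(p_iq_i-p_{i+1}q_{i+1}).
$$
Moreover, $f_D$ is convenient and non-degenerate.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:diagram}]
On the quadrant $m_2,m_3\ge0$, consider the functions and triangles
$$
\ell_i=k_i-\frac{a_im_2+b_im_3}{w},\qquad T_i=\Big\{\frac{m_2}{wp_i}+\frac{m_3}{wq_i}\le1\Big\}\qquad(0\le i\le r),
$$
and put $T_{r+1}=\emptyset$. By a), we have $T_0\supset T_1\supset\dots\supset T_r$. Moreover, $T_0=\{\ell_0\ge0\}$ and
$$
\ell_i-\ell_{i-1}=j_ip_iq_i\Big(1-\frac{m_2}{wp_i}-\frac{m_3}{wq_i}\Big).
$$
Thus the convex function $\ell=\max(0,\ell_0,\dots,\ell_r)$ equals $\ell_i$ on $T_i\setminus T_{i+1}$ and vanishes outside $T_0$. It is non-increasing in both variables. By \eqref{eq:alpha}, the vertices of its epigraph $\{m_1\ge\ell(m_2,m_3)\}$ are exactly the points $Y_i$ and $Z_i$. This epigraph is therefore the Newton polyhedron, and $P_i$ is the graph of $\ell_i$ over the closure of $T_i\setminus T_{i+1}$.

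The vector $v_i$ is primitive by b), so $d(P_i)=wk_i$. Projection to the $(m_2,m_3)$-plane identifies the lattice $v_i^\perp\cap\Z^3$ with a sublattice of index $w$ in $\Z^2$. This gives the value of $\vol(P_i)$.

It is clear that $f_D$ is convenient. The vertices, the edges and the triangle $P_r$ carry monomials with linearly independent exponents, so their face polynomials have no critical point in the torus. For $i<r$, the face polynomial of $P_i$ is
$$
x^{k_i}\big(U^{p_i}+U^{p_{i+1}}+V^{q_i}+V^{q_{i+1}}\big),\qquad U=y^w/x^{a_i},\quad V=z^w/x^{b_i},
$$
and $(x,U,V)$ are local coordinates at every point of the torus. At a critical point, $U$ is critical for $U^{p_i}+U^{p_{i+1}}$, $V$ is critical for $V^{q_i}+V^{q_{i+1}}$, and the two critical values add up to zero. Their absolute values are $\phi(p_{i+1}/p_i)$ and $\phi(q_{i+1}/q_i)$, where
$$
\phi(\rho)=(1-\rho)\rho^{\rho/(1-\rho)}.
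$$
Since $(\log\phi)'=(1-\rho)^{-2}\log\rho<0$ on $(0,1)$, a critical point would force $p_{i+1}/q_{i+1}=p_i/q_i$. For $i\ge1$ this is impossible, because both fractions are reduced and $p_{i+1}<p_i$. For $i=0$ it means $a_0p_1=b_0q_1$, that is, $\alpha_1=\beta_1$, which b) excludes.
\end{proof}

The edges in $\Gamma(f_D)$ are described by the following table.
$$
\begin{array}{c|c|c|c|c}
\gamma&\vol(\gamma)&\text{normal cone}&\text{determinant}&d(\gamma)\\ \hline
Y_iY_{i+1}\ (0\le i\le r)&p_i-p_{i+1}&\langle v_i,e_3\rangle&1&wk_i\\
Z_iZ_{i+1}\ (0\le i\le r)&q_i-q_{i+1}&\langle v_i,e_2\rangle&1&wk_i\\
Y_0Z_0&wc&\langle v_0,e_1\rangle&1&wk_0\\
Y_iZ_i\ (1\le i\le r)&1&\langle v_{i-1},v_i\rangle&j_i&w\gcd(k_{i-1},p_iq_i)
\end{array}
$$
The first three rows follow from $\gcd(w,a_i)=\gcd(w,b_i)=\gcd(a_0,b_0)=1$. For the last one, put $u_i=(0,q_i,p_i)$, so that $v_i=v_{i-1}+j_iu_i$. By \eqref{eq:alpha},
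$$
u_i\times v_{i-1}=(\alpha_i-\beta_i,\,wp_i,\,-wq_i)=Y_i-Z_i,
$$
and this vector is primitive by b). Hence $\vol(Y_iZ_i)=1$, and $v_{i-1},u_i$ is a basis of the integral linear forms that are constant on $Y_iZ_i$. Their values on this edge are $wk_{i-1}$ and $wp_iq_i$. This proves the last row.

\begin{claim}\label{cl:graph}
The surface $\{f_D=0\}$ has a good resolution whose graph is a chain $E_0,\dots,E_J$, where $J=j_1+\dots+j_r$, with self-intersections
$$
-(c+1),\ -2,\ \dots,\ -2,\ -1.
$$
For $0\le i\le r$, the genus $g_i$ of $E_{j_1+\dots+j_i}$ is given by
$$
2g_i-2=\theta_i-\theta_{i+1}-l_i-l_{i+1},
$$
where $l_0=wc$, $l_1=\dots=l_r=1$ and $l_{r+1}=0$. All the other curves are rational.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:graph}]
We apply Theorem \ref{thm:oka}. The edges in the first three rows of the table only produce arrows. The minimal regular subdivision of $\langle v_{i-1},v_i\rangle$ is given by the vectors $v_{i-1}+hu_i$ with $0\le h\le j_i$. So the edge $Y_iZ_i$ produces one chain of $j_i-1$ rational curves between the vertices of $P_{i-1}$ and $P_i$.

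Every vertex has a label with first coordinate $w$. The only arrows whose label has a non-zero first coordinate are the $wc$ arrows labelled $e_1$, which are attached to $E_0$. Comparing first coordinates in Theorem \ref{thm:oka} (iii) gives the self-intersections.

By Pick's formula, $2g_i-2$ equals $\vol(P_i)$ minus the lattice perimeter of $P_i$. This perimeter is $(p_i-p_{i+1})+(q_i-q_{i+1})+l_i+l_{i+1}$, and the formula for $g_i$ follows.
\end{proof}

The graph in Claim \ref{cl:graph} is symmetric, so (i) holds. Next, we define symmetric integers
$$
\chi_0=\theta_0-\theta_1-wc,\qquad \chi_i=\theta_i-\theta_{i+1}\quad(1\le i\le r).
$$

\begin{claim}\label{cl:monodromy}
We have
$$
(t-1)\Delta_{f_D}(t)=(t^{k_r}-1)(t^{wp_0}-1)(t^{wq_0}-1)\prod_{i=0}^r(t^{wk_i}-1)^{\chi_i}.
$$
The monodromy has no Jordan block of size $3$. The number of blocks of size $2$ for an eigenvalue $\lambda$ is the number of indices $i\in\{1,\dots,r\}$ such that
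\begin{equation}\label{eq:blocks}
\lambda^{w\gcd(k_{i-1},p_iq_i)}=1,\qquad \lambda^{\gcd(k_{i-1},p_i)}\ne1,\qquad \lambda^{\gcd(k_{i-1},q_i)}\ne1.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:monodromy}]
The faces that occur in Theorem \ref{thm:varchenko} are the $P_i$, the edges in the first three rows of the table and the three vertices on the axes. This gives the formula for $\Delta_{f_D}$.

There is no interior vertex, and no point of $\Z^3_{>0}$ lies on an edge. By Theorem \ref{thm:jordan}, there is no block of size $3$, and no block of size $2$ for the eigenvalue $1$.

Let $\lambda=e^{2\pi i\alpha}$ with $0<\alpha<1$, and consider an interior edge $\gamma=Y_iZ_i$. Since $Y_i-Z_i$ is primitive, the map $\xi Y_i+\eta Z_i\mapsto\xi+\eta$ induces an isomorphism
$$
(\Z^3\cap\R\gamma)/(\Z Y_i+\Z Z_i)\longrightarrow\tfrac{1}{d(\gamma)}\Z/\Z.
$$
If $\lambda^{d(\gamma)}\ne1$, then $n_\gamma(\alpha)=n_\gamma(1-\alpha)=0$. Otherwise, there is a unique lattice point $\xi Y_i+\eta Z_i$ with $\xi,\eta\in[0,1)$ and $\xi+\eta\in\{\alpha,1+\alpha\}$. If $\xi\eta=0$, then again $n_\gamma(\alpha)=n_\gamma(1-\alpha)=0$. If $\xi\eta\ne0$, the class of $1-\alpha$ is represented by $(1-\xi)Y_i+(1-\eta)Z_i$. Exactly one of the sums $\xi+\eta$ and $2-\xi-\eta$ is smaller than $1$, so $n_\gamma(\alpha)+n_\gamma(1-\alpha)=1$.

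Finally, $\eta=0$ exactly when $\alpha Y_i$ is a lattice point, that is, when $\lambda^{d(Y_i)}=1$. Since the prime $w$ does not divide $\alpha_i$, we get from \eqref{eq:alpha}
$$
d(Y_i)=\gcd(\alpha_i,wp_i)=\gcd(\alpha_i,p_i)=\gcd(k_{i-1},p_i).
$$
In the same way, $\xi=0$ exactly when $\lambda^{\gcd(k_{i-1},q_i)}=1$. Thus $\gamma$ contributes one block if \eqref{eq:blocks} holds, and none otherwise.
\end{proof}

By Claim \ref{cl:monodromy}, the Jordan form of the monodromy is symmetric. Rational matrices with the same Jordan form are conjugate over $\Q$, so (ii) holds.

Laufer's formula \cite{La} reads $1+\mu=12p_g+K^2+\chi(E)$, where $K$ is the canonical cycle and $E$ is the exceptional set of a resolution. The last two terms depend only on the resolution graph. Hence (i) and (ii) imply that the geometric genera $p_g$ agree.

It remains to compute the topological zeta function. For $1\le i\le r$, the normal cones of $Y_i$ and $Z_i$ are $\langle v_{i-1},v_i,e_3\rangle$ and $\langle v_{i-1},v_i,e_2\rangle$, of determinants $wj_iq_i$ and $wj_ip_i$. Those of $Y_0$, $Z_0$ and $Y_{r+1}$ are $\langle v_0,e_1,e_3\rangle$, $\langle v_0,e_1,e_2\rangle$ and $\langle v_r,e_2,e_3\rangle$, of determinants $a_0$, $b_0$ and $w$. Put $M_i=wk_i\sigma+w+a_i+b_i$. Theorem \ref{thm:DL} gives
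\begin{align*}
Z_{f_D}(\sigma)={}&\frac{a_0+b_0}{M_0}+\sum_{i=1}^r\frac{wj_i(p_i+q_i)}{M_{i-1}M_i}+\frac{w}{M_r}\\
&+\frac{\sigma}{\sigma+1}\Big(\sum_{i=0}^r\frac{\chi_i}{M_i}-\sum_{i=1}^r\frac{j_i}{M_{i-1}M_i}\Big).
\end{align*}
This expression is symmetric, and (iii) follows.
\end{proof}

We can now answer Question B.

\begin{corollary}\label{cor:many}
For every $r\ge2$, there are $r$ isolated, Newton non-degenerate surface singularities in $\C^3$ whose multiplicities are $r$ consecutive integers and which have the same oriented link, conjugate rational monodromies, the same geometric genus and the same topological zeta function.
\end{corollary}

\begin{proof}
Take $a_0=1$, $b_0=8r^2$ and $c=2r+1$. For $1\le i<r$, take $j_i=1$ and
$$
\{p_i,q_i\}=\{2(r-i)+1,\ 2(r-i)+2\},
$$
in either order. The number $k=k_{r-1}$ does not depend on the chosen orders. Fix a prime $w>k$, and take $(p_r,q_r,j_r)=(1,2,w)$.

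We check that all these data are admissible. Condition a) is clear. For $i<r$, we have $0<a_i\le a_ip_i\le k_i<w$, and similarly $0<b_i<w$. Also, $a_r\equiv a_{r-1}$ and $b_r\equiv b_{r-1}$ modulo $w$. For $1\le i\le r$, equation \eqref{eq:alpha} gives $0<\alpha_i,\beta_i<k<w$. Since $a_{i-1}\le2r^2$ and $p_i\le2q_i$, we also have
$$
\alpha_i-\beta_i=b_{i-1}q_i-a_{i-1}p_i\ge4r^2q_i>0.
$$
So b) holds, and Theorem \ref{thm:exchange} applies to any two of these data.

The monomial $x^{\alpha_r}y^w$ of $f_D$ has degree less than $2w$. Every other monomial has degree at least $2w$, including $x^{k_r}=x^{k+2w}$. Therefore
$$
m(f_D)=w+\alpha_r=w+k-a_{r-1}=w+k-1-\sum_{i=1}^{r-1}q_i.
$$
Each $q_i$ with $1\le i<r$ can be either of two consecutive integers, so $m(f_D)$ takes $r$ consecutive values.
\end{proof}

\begin{remark}
In particular, the theorem of Braun and N\'emethi \cite{BN} does not extend to links with curves of positive genus, even if the resolution graph is a chain and the rational monodromy is given as well.
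\end{remark}

The data in the last proof are far from the smallest ones.

\begin{example}\label{ex:pair}
Take $r=1$, $w=3$, $(a_0,b_0,c)=(1,2,6)$ and $j_1=3$. The choices $(p_1,q_1)=(1,4)$ and $(p_1,q_1)=(4,1)$ give
$$
(a_1,b_1,\alpha_1,\beta_1)=(13,5,11,4)\quad\text{and}\quad(a_1,b_1,\alpha_1,\beta_1)=(4,14,8,10).
$$
Both data are admissible, and their polynomials are the germs $f$ and $g$ in \eqref{eq:pair}, with $m(f)=14$ and $m(g)=13$. The common resolution graph is a chain with self-intersections $-7,-2,-2,-1$ and genera $87,0,0,4$. The common characteristic polynomial is
$$
\frac{(t^{18}-1)(t^{24}-1)(t^{36}-1)^{174}(t^{72}-1)^7}{t-1},
$$
so $\mu=6809$. There is one Jordan block of size $2$ for each $\lambda$ with $\lambda^{12}=1$ and $\lambda^4\ne1$, and all the other blocks have size $1$.
\end{example}

The next computation shows that this pair does not answer Question A.

\begin{example}\label{ex:signature}
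Let $f$ and $g$ be as in \eqref{eq:pair}. Each primitive $72$nd root of unity is a semisimple eigenvalue of multiplicity $7$. So each germ has seven spectral numbers congruent to $37/72$ modulo $1$. By the symmetry of the spectrum, those outside $(1,2)$ are counted by the multiplicities of $37/72$ and $35/72$.

We use Remark \ref{rem:spectrum}. For odd $W$, the equality $\nu(m)=W/72$ means $v_1\cdot m=W<2v_0\cdot m$, or equivalently
$$
v_1\cdot m=W>2(v_1-v_0)\cdot m.
$$
For $f$, we have $v_1=(3,13,5)$, and the inequality is $24m_2+6m_3<W$. If $W\in\{35,37\}$, it leaves $(m_2,m_3)=(1,1)$, or $(m_2,m_3)=(1,2)$ with $W=37$. Then $3m_1\in\{17,19,14\}$, which is impossible. For $g$, we have $v_1=(3,4,14)$, the inequality is $6m_2+24m_3<W$, and the only solution is $m=(5,2,1)$ with $W=37$.

On a semisimple eigenspace with eigenvalue different from $1$, the Hermitian intersection form is definite on each Hodge summand, with alternating signs \cite{St}. Hence, for the eigenvalues $e^{\pm2\pi i\,37/72}$, this form is definite for $f$ and indefinite for $g$. Ambiently homeomorphic isolated singularities have equivalent links in $S^5$ \cite{Saeki}, and so the same Seifert form up to sign and transposition. Thus $f$ and $g$ have different embedded topological types.
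\end{example}

\section{Singularities with the same real Seifert form}\label{sec:seifert}

Example \ref{ex:signature} suggests replacing the monodromy by the real Seifert form, which also records the equivariant signatures. Taken alone, this invariant fails as well.

\begin{theorem}\label{thm:seifert}
Let $a,b,n,k$ be positive integers with $n\ge\max(a+2b,\,2a+b)$ and $k>2n$. Then the polynomials
\begin{align*}
f&=x^k+y^n+z^k+(xz)^n+y^a(xz)^b,\\
g&=x^k+y^n+z^k+(xz)^n+y^b(xz)^a
\end{align*}
have isolated singularities with the same spectral pairs, and hence isomorphic real Seifert forms. Their multiplicities are $m(f)=a+2b$ and $m(g)=2a+b$.
\end{theorem}

\begin{proof}
The values of the multiplicities are clear. Put
$$
X=ke_1,\qquad Z=ke_3,\qquad S=ne_2,\qquad T=n(e_1+e_3),\qquad R=ae_2+b(e_1+e_3).
$$
These five points form the support of $f$.

\begin{claim}\label{cl:four}
The $2$-dimensional faces in $\Gamma(f)$ are the triangles $XSR$, $XRT$, $ZSR$ and $ZRT$.
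\end{claim}

\begin{proof}[Proof of Claim \ref{cl:four}]
Since $a+b<n$, the Newton polygon of $s^n+s^at^b+t^n$ has two edges. Under $s=y$ and $t=xz$, they correspond to $SR$ and $RT$. Fix one of them, and give $s$ and $t$ the weights $\xi$ and $\eta$ for which this edge has weight $1$. The remaining vertex of the polygon has weight greater than $1$, and $\xi,\eta\ge1/n$.

Now give $x,y,z$ the positive weights $1/k,\ \xi,\ \eta-1/k$. The points $S,R,T$ keep their weights, $X$ has weight $1$, and $Z$ has weight $k\eta-1>1$. So $X$ and the chosen edge span a compact face. The same holds for $Z$, by symmetry. The cones over these four triangles cover $\R^3_{\ge0}$, so there is no other compact face of dimension $2$.
\end{proof}

Every face carries monomials with linearly independent exponents. Thus $f$ is convenient and non-degenerate. The same description holds for $g$, with $R$ replaced by $R'=be_2+a(e_1+e_3)$.

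Let $\psi_x\in GL_3(\Z)$ fix $e_1$ and exchange $e_2$ with $e_1+e_3$. Let $\psi_z\in GL_3(\Z)$ fix $e_3$ and make the same exchange. These maps agree on the plane $m_1=m_3$, which contains $S$, $R$ and $T$. Using $\psi_x$ on $\{m_1\ge m_3\}$ and $\psi_z$ on $\{m_1\le m_3\}$, we obtain a bijection $\psi\colon\Gamma(f)\to\Gamma(g)$. It fixes $X$ and $Z$, exchanges $S$ and $T$, and sends $R$ to $R'$.

On each face $\gamma$, the map $\psi$ is induced by a lattice automorphism that takes $f_\gamma$ to $g_{\psi(\gamma)}$. So it preserves the classes $[A_\gamma]$ and $[B_\gamma]$ of Theorem \ref{thm:motivic}. It also preserves $s(\gamma)$ for $\gamma\ne S,T$: this number is $3$ for the faces containing $R$ or $R'$, it is $2$ for the edges $XS$, $XT$, $ZS$, $ZT$, and it is $1$ for $X$ and $Z$.

Hence the faces other than $S$ and $T$ have the same total contribution to Theorem \ref{thm:motivic} for $f$ and for $g$. The vertices $S$ and $T$ belong to both diagrams, with the same monomials, so each of them contributes equally to the two sums. We conclude that $[H^2(F_f)]=[H^2(F_g)]$, which means that all the numbers $h^{p,q}_\lambda$ agree.
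\end{proof}

Taking $b=1$ and $a$ large, we see that two surface singularities with the same spectral pairs can have multiplicities whose ratio is arbitrarily close to $2$. We end with the smallest case of Theorem \ref{thm:seifert} in which the multiplicities differ.

\begin{example}\label{ex:links}
The germs
$$
f=x^{11}+y^5+z^{11}+x^5z^5+xy^2z,\qquad g=x^{11}+y^5+z^{11}+x^5z^5+x^2yz^2
$$
have the same spectral pairs, while $m(f)=4$ and $m(g)=5$. For each of them, Theorem \ref{thm:oka} gives a graph of rational curves in which two trivalent vertices are joined by three chains. For $f$, two of these chains come from the cone $\langle(5,22,6),(6,22,5)\rangle$, of determinant $11$. For $g$, two of them come from $\langle(5,11,17),(17,11,5)\rangle$, of determinant $132$. The determinant of a chain is unchanged by blowing down, and the link determines the minimal good resolution graph \cite{Neu}. So the links of $f$ and $g$ are different.
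\end{example}

\end{document}
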